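# Indistinguishable single-photon emission from a Mollow triplet sideband without post-selection and without a phonon limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a Mollow sideband can deliver indistinguishable photons on demand, with neither post-selection nor filtering. A resonant pulse of duration $T$ dresses a two-level emitter while a cavity tuned to one sideband extracts a photon. We prove that the entire cavity output is one photon in a fixed wave packet with probability $F\ge 1-\gamma T-\varepsilon^2$. Here $\gamma$ is the emission rate into non-cavity modes, and $\varepsilon$ is an explicit quantity of order $1/\Omega$ in the Rabi splitting $\Omega$. The proof makes no Born, Markov or secular approximation for the phonons and holds at every temperature. The phonon error can therefore be made arbitrarily small in a fixed cavity. For the standard model of an InGaAs quantum dot, with the zero-phonon line broadened to 100 μeV and $\hbar\Omega=30$ meV, the bound gives $F\ge0.990$ at 4 K and $F\ge0.973$ at 30 K.

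---

Photonic quantum information processing needs sources that emit exactly one photon per trigger, always in the same wave packet. Quantum dots (QDs) come close to this ideal, but the surrounding lattice keeps a partial record of each emission event. This record reduces the contrast of Hong-Ou-Mandel (HOM) interference [1].

Weiler *et al.* [2] observed HOM interference of the spectrally tunable photons in the Mollow sidebands of a continuously driven QD. Their visibility of up to 97% is a post-selected zero-delay value, obtained by deconvolution from contrasts of 39–47%. Such a value does not measure the overlap of whole wave packets [3]. With their coherence time $T_2=237$ ps and decay time $\tau_r=570$ ps, the usual time-integrated estimate is $T_2/2\tau_r\approx0.2$.

Pulsed sources on the bare transition have since reached 98.6% indistinguishability at 71% system efficiency [4]. For such sources, Iles-Smith *et al.* [5] found a phonon-induced trade-off, which limits the efficiency to about 96% at 99% indistinguishability for a noise-free QD at 4 K. Narrow cavities reduce the effect of thermal dephasing [6], and Raman schemes use a third level for the same purpose [7]. Denning *et al.* [8] showed numerically that phonon effects can be eliminated for a two-level emitter if both the vacuum Rabi splitting and the cavity linewidth exceed the phonon cutoff. That regime lies beyond the QD cavities they surveyed.

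Other work uses the laser as protection. Strong pulses decouple phonons during state preparation [9,10], but leave the subsequent emission unprotected. Pulse trains counteract spectral diffusion [11]. Resonant exchange with a spin-locked two-level system goes back to Hartmann and Hahn [12], and a QD Mollow sideband has been coupled to a cavity [13]. Dynamical decoupling has also been combined with cavity QED [14]. The closest such proposal uses continuous driving to protect state transfer between two cavities against quasistatic noise [15]. We take the protection mechanism from this literature.

In this letter we prove that the mechanism extends to a quantum phonon bath that fluctuates much faster than the photon is emitted. We obtain an explicit, non-asymptotic error bound for the emitted light, including multiphoton events and leakage from the other two Mollow lines. It shows that the large vacuum Rabi splitting of Ref. [8] can be replaced by a large classical one. All numbers below are evaluations of closed formulas; no experiment or simulation is reported.

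The emitter has lowering operator $\sigma=|g\rangle\langle e|$. It couples with strength $g$ to a cavity mode $a$, which decays into the output channel at rate $\kappa$. The laser drives the emitter directly and is resonant with its zero-phonon line. The cavity is detuned from the laser by $\Omega$. With $\hbar=1$, the Hamiltonian in the laser frame is

$$
\tfrac12\Omega_R(t)(\sigma+\sigma^\dagger)+\Omega a^\dagger a+g(a^\dagger\sigma+a\sigma^\dagger)+\sigma^\dagger\sigma B+H_{\rm env}. \tag{1}
$$

Here $H_{\rm env}=\sum_k\omega_kb_k^\dagger b_k$ and $B=\lambda_0+\sum_kg_k(b_k+b_k^\dagger)+x(t)$. The phonons are initially thermal, with spectral density $J(\omega)=\sum_kg_k^2\delta(\omega-\omega_k)$. We write $\lambda_j=\int_0^\infty\omega^{j-1}J\,d\omega$, so that $\lambda_0$ is the polaron shift. The stationary zero-mean Gaussian process $x(t)$ describes additional line broadening. Let $C_0$ be the variance of $B$.

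The source starts in $|g,0\rangle$, and the sequence has three steps:

1. An instantaneous $\pi/2$ pulse prepares $|+\rangle$, where $|\pm\rangle=(|g\rangle\pm|e\rangle)/\sqrt2$.
2. The drive $\Omega_R=\Omega-C_0/(2\Omega)$ is applied for $0<t<T$.
3. A second $\pi/2$ pulse maps $|-\rangle$ to $|g\rangle$, and the cavity empties.

The cavity takes over the sideband selection that Ref. [2] performed with interferometers. To see this, define

$$
S=|-\rangle\langle+|,\quad X=S^\dagger+S,\quad Y=S^\dagger-S,\quad Z=[S^\dagger,S],\quad N=a^\dagger a+S^\dagger S,\quad G=g/2 .
$$

Since $\sigma=(Z-Y)/2$, the cavity coupling equals $G(h_1+h_2)$, with

$$
h_1=a^\dagger S+aS^\dagger,\qquad h_2=Z(a+a^\dagger)-a^\dagger S^\dagger-aS .
$$

The term $h_1$ describes the blue sideband, and $h_2$ describes the central line and the red sideband. The ideal evolution is generated by $H_0=\Omega N+H_s$, where $H_s=Gh_1-i\kappa a^\dagger a/2$. Before emission, its amplitude is $e^{-i\Omega t}(c|+,0\rangle-is|-,1\rangle)$, with

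$$
\dot c=-Gs,\qquad \dot s=Gc-\kappa s/2,\qquad c(0)=1,\quad s(0)=0 .
$$

For $\zeta=\kappa/2g<1$ we end the drive at the first zero of $c$,

$$
T=\frac{\pi-\arccos\zeta}{G\sqrt{1-\zeta^2}} . \tag{2}
$$

The target wave packet is $f(t)=\sqrt\kappa\,s(t)e^{-i\Omega t}$ for $t\le T$ and $f(t)=f(T)e^{-iE(t-T)}$ afterwards, where $E=\Omega+g^2/\Omega-i\kappa/2$. It is normalized and does not depend on the environment. Our figure of merit is

$$
F=\langle1_f|\rho_{\rm out}|1_f\rangle ,
$$

where $\rho_{\rm out}$ is the complete cavity output at all times and frequencies.

The environment enters through a few spectral quantities. We use the interaction picture with respect to $H_{\rm env}+B/2$ during the drive and $H_{\rm env}$ afterwards. Solving the displaced oscillators gives $B(t)=B_0(t)+m(t)$. Here $B_0$ is a stationary zero-mean Gaussian field with correlation function $C(t)=\int P(\omega)e^{-i\omega t}d\omega$. During the drive the mean is

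$$
m(t)=m_0(t)=\int_0^\infty\frac{J(\omega)}{\omega}\cos\omega t\,d\omega ,
$$

and afterwards it is $m(t)=\lambda_0-m_0(t-T)+m_0(t)$.

We represent the thermal state and the classical noise by the vacuum $\chi$ of a Fock space [16], in which $B_0(t)$ creates or annihilates one quantum. Let the constants $\beta_0,\dots,\beta_3$ and $\mu$ be finite and satisfy

$$
\beta_j^2\ge\int\omega^{2j}P\,d\omega+9\lambda_j^2,\qquad \mu\ge\int_0^T|m_0|\,dt . \tag{3}
$$

Then $\|\partial_t^jB\,\chi\|\le\beta_j$ for all $t\ne T$. Let $K_1$ and $K_2$ bound the operator norms of the kernels $C(t-t')$ and $C(t-t')^2$ on $L^2[0,T]$. One may always take $K_j=C_0^{\,j}T$. By Plancherel's theorem and the Cauchy-Schwarz inequality, one may also take

$$
K_1=2\pi\max P,\qquad K_2=2\pi\int P^2d\omega . \tag{4}
$$

Our central result uses the abbreviations

$$
\begin{aligned}
&\rho=\frac{\beta_1}{\Omega}+\frac{\beta_2}{\Omega^2},\qquad \ell=g+\frac{\beta_0+\rho}{2},\qquad \nu=\frac{4g^2}{3}+\frac{\kappa g}{2}+\frac{g\beta_0}{5},\\
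&q=\Big(g+\frac{\sqrt3\beta_0}{4}\Big)\rho+\frac{\beta_3}{2\Omega^2}+\frac{(\beta_0^2+2g^2)\ell}{4\Omega},\\
&\delta_1=G\sqrt{K_1T},\qquad \delta_2=\sqrt{K_2T/8},\qquad \delta=\delta_1+\delta_2,\\
&p=\beta_0+\frac{g^2}{\Omega}+\frac\kappa2,\qquad v=\frac p\Omega+\frac{\sqrt3p^2+\beta_1}{\Omega^2}.
\end{aligned}
$$

**Theorem.** *Let $\gamma\le\kappa<2g$ and $\Omega\ge g+2\beta_0$. Then*

$$
F\ge1-\gamma T-\varepsilon^2,\qquad \varepsilon=\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4, \tag{5}
$$

*where*

$$
\begin{aligned}
\varepsilon_1&=\frac1\Omega\Big[\sqrt{\ell^2+\delta_1^2+\delta_2^2}+(1+\mu)\ell+g\sqrt{\kappa T}+\Big(\frac{g^2}{8}+q\Big)T\Big],\\
\varepsilon_2&=\frac{\delta}{\Omega^2}\Big[\sqrt5\,\ell+g\sqrt{\kappa T}+\frac{2T}{3}\big(\nu+1.2g\beta_0+1.6\beta_0^2+4q\big)\Big]+\frac{\sqrt5\,\ell\,T\beta_0}{\Omega^2}\Big(\frac g2+\frac{\beta_0}{\sqrt8}\Big),\\
\varepsilon_3&=\frac{\nu}{\Omega^2}\Big[2+4\sqrt{\kappa T}+T(3g+2\kappa+\beta_0)\Big]+\frac{Tg\beta_1}{5\Omega^2},\\
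\varepsilon_4&=\frac g\Omega\Big[(1+v)\Big(1+\sqrt{\gamma/\kappa}\Big)+\frac2\kappa\Big(gv+\frac{\sqrt{15}\,p^3+\sqrt{27}\,p\beta_1+\beta_2}{\Omega^2}\Big)\Big].
\end{aligned}
$$

*In particular, $1-F\le\gamma T+O(\Omega^{-2})$ at any fixed temperature and phonon coupling. The remaining term $\gamma T$ does not depend on the environment.*

We prove this by constructing an approximate solution and bounding its distance from the exact one. The construction is of Schrieffer-Wolff type, and the error control is in the spirit of Ref. [17]. Part (I) collects two estimates, part (II) treats the drive, and part (III) treats the remaining decay. Until the last step, $\gamma$ is set to zero during the drive.

**(I) Two estimates.** After $n$ emissions, the emitter, cavity and environment have an amplitude $\Psi^{(n)}(t;t_1,\dots,t_n)$. These amplitudes obey

$$
i\partial_t\Psi^{(n)}=H\Psi^{(n)},\qquad \Psi^{(n+1)}(t;\dots,t)=\sqrt\kappa\,a\Psi^{(n)}(t;\dots),
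$$

where $H$ includes the damping term $-i\kappa a^\dagger a/2$. The evolution preserves the total norm of the collection $\Psi$ [18].

Suppose that a trial collection $\varphi$ violates the first equation by a residual $r=(i\partial_t-H)\varphi$ and the second by defects $j_n(t)$. Then

$$
\|\varphi(t)-\Psi(t)\|\le\|\varphi(0)-\Psi(0)\|+\int_0^t\|r\|\,dt'+\sum_n\Big(\int_0^t\|j_n\|^2dt'\Big)^{1/2}. \tag{6}
$$

The first two terms follow from Duhamel's formula. The response to $j_n(t')$ has its $(n+1)$th emission at time $t'$. Responses with the same $n$ and different $t'$ are therefore orthogonal, which gives the last term.

Next, let $\Phi_i$ be field operators with standard deviations $d_i$ and possibly complex means $m_i$. If a vector $y$ contains exactly $n$ environment quanta, then

$$
\|\Phi_1\cdots\Phi_k\,y\|\le c_{nk}\|y\|\prod_i\big(d_i^2+|m_i|^2\big)^{1/2}. \tag{7}
$$

We need the following cases:

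- For $n=0$ and $k=1,2,3$, $c_{nk}^2=1,\,3,\,15$.
- For $n=1$ and $k=1,2$, $c_{nk}^2=3,\,15$.
- For $n=2$ and $k=1,2$, $c_{nk}^2=5,\,39$.

To prove Eq. (7), note that the creation and annihilation parts of $\Phi_i$ have norms at most $d_i\sqrt{n+1}$ and $d_i\sqrt n$ on $n$-quantum vectors. The norm in every sector is thus dominated by the single-mode case $\Phi_i=d_iu+|m_i|$, $y=\mathrm{He}_n(u)/\sqrt{n!}$, where $u$ is a standard normal variable. Hölder's inequality reduces this case to equal factors, which are checked by expansion. For example, $n=k=2$ gives $39d^4+30d^2|m|^2+|m|^4\le39(d^2+|m|^2)^2$. The bound for $B^2$ also holds for $B^2-C_0$, because normal ordering only removes a positive term from the majorant.

**(II) Evolution during the drive.** Since $\sigma^\dagger\sigma=(1-X)/2$, the Hamiltonian is, with a convenient additive constant,

$$
H=H_0+V-\frac{C_0Z}{4\Omega}+\frac{3G^2}{2\Omega},\qquad V=Gh_2-\tfrac12BX .
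$$

Introduce the dressing operator $D=1+A/\Omega$, where

$$
A=GL+\tfrac12BY+A',\qquad L=Z(a-a^\dagger)+\tfrac12(a^\dagger S^\dagger-aS),\qquad A'=\frac{i\dot BX}{2\Omega}-\frac{\ddot BY}{2\Omega^2}.
$$

The relations $[L,N]=h_2$, $[Y,N]=-X$, $[X,N]=-Y$ and $XY=-Z$ give the exact identity

$$
(i\partial_t-H)D-D(i\partial_t-H_0)=(R+R')/\Omega, \tag{8}
$$

with

$$
\begin{aligned}
R&=G^2Q-\tfrac i2\kappa G[L,a^\dagger a]+GQ'B-\tfrac14Z(B^2-C_0),\\
R'&=G[A',h_1]-VA'-\frac{i\,(\partial_t^3B)\,Y}{2\Omega^2}+\Big(\frac{C_0Z}{4}-\frac{3G^2}{2}\Big)\frac A\Omega,\\
Q&=[L,h_1]-h_2L-\tfrac32,\qquad Q'=\tfrac12\big([Y,h_1]-h_2Y+XL\big).
\end{aligned}
$$

The ideal solution $\psi(t)$ lies in a subspace $\mathcal V$. It is spanned by $|+,0\rangle$ and $|-,1\rangle$ with empty output, and by $|-,0\rangle$ with one output photon. Direct calculation gives

$$
\begin{aligned}
L|+,0\rangle&=-|+,1\rangle,\\
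L|-,1\rangle&=-|-,0\rangle+\sqrt2|-,2\rangle+\tfrac1{\sqrt2}|+,2\rangle,\\
L|-,0\rangle&=|-,1\rangle+\tfrac12|+,1\rangle,\\
Q|+,0\rangle&=-\tfrac12|+,0\rangle-2|-,0\rangle+2\sqrt2|-,2\rangle+\tfrac3{\sqrt2}|+,2\rangle,\\
Q|-,1\rangle&=\tfrac12|-,1\rangle-5|+,1\rangle+\sqrt{3/2}\,\big(|-,3\rangle+|+,3\rangle\big),\\
Q|-,0\rangle&=-\tfrac32|+,0\rangle+\tfrac1{\sqrt2}\big(|-,2\rangle+|+,2\rangle\big).
\end{aligned}
$$

On the same three states, $Q'=-h_1-\frac14a^\dagger SS^\dagger$. In addition, $[L,a]=Z-S^\dagger/2$.

Under each of these operators the three images are orthogonal, because they differ in cavity photon parity or in output sector. The squared norms of $L$, $[L,a^\dagger a]$, $[L,a]$, $Q$ and $Q'$ on $\mathcal V$ are therefore $7/2$, $7/2$, $5/4$, $113/4$ and $9/8$. Moreover, $\|h_1\|=1$ on $\mathcal V$, and $\|h_1+h_2\|\le2\sqrt{n+1}$ on states with at most $n$ cavity photons. With Eq. (7) we obtain

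$$
\|A\psi\chi\|\le\ell,\qquad\|R'\psi\chi\|\le q . \tag{9}
$$

For a unit vector $y$ in $\mathcal V\otimes$(environment) with exactly one or exactly two quanta, we obtain likewise

$$
\|Ay\|\le\sqrt5\,\ell,\qquad\|(R+R')y\|\le\nu+1.2g\beta_0+1.6\beta_0^2+4q . \tag{10}
$$

Let $Q_d$ be the diagonal part of $Q$. On $\mathcal V$ we split $R=R_a+R_b+R_c$, where

$$
\begin{aligned}
R_a&=-Gh_1B_0-\tfrac14Z(B_0^2-C_0),\\
R_b&=G^2(Q-Q_d)-\tfrac i2\kappa G[L,a^\dagger a]-\tfrac14Ga^\dagger SS^\dagger B_0,\\
R_c&=G^2Q_d+m\big[GQ'-\tfrac14Z(2B_0+m)\big].
\end{aligned}
$$

The last part satisfies $\|R_c\psi\chi\|\le g^2/8+|m|\ell$. We cancel the other two parts by adding corrections to the trial state.

The part $R_a$ describes the residual phonon dephasing and preserves $\mathcal V$. With $U_0$ the ideal evolution including emission, set

$$
\psi_1(t)=\frac i\Omega\int_0^tU_0(t,t')R_a(t')\psi(t')\chi\,dt' ,
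$$

so that $(i\partial_t-H_0)\psi_1=-R_a\psi\chi/\Omega$. The vectors $B_0(t)\chi$ and $(B_0(t)^2-C_0)\chi$ contain one and two quanta, and their Gram kernels are $C$ and $2C^2$. The isometry $U_0$ does not act on the environment. Hence the $j$-quantum part of $\psi_1$ has norm at most

$$
\frac{\delta_j}{\Omega}\sqrt{t/T},\qquad j=1,2 . \tag{11}
$$

The part $R_b$ changes $N$. Write $R_b=\sum_{k\ne0}R_k$, where $R_k$ changes $N$ by $k$, and set $M=\sum_kR_k/k$. Then $[M,N]=-R_b$. The three terms of $R_b$, acting on a unit vector of $\mathcal V\otimes\chi$, have norms at most $\sqrt{28}\,G^2$, $\sqrt{7/8}\,\kappa G$ and $G\beta_0/\sqrt8$. These sum to at most $\nu$. The same bound holds for $M$, since components with different $k$ are orthogonal and $|k|\ge1$.

Our trial state is

$$
\varphi=D(\psi\chi+\psi_1)+M\psi\chi/\Omega^2 .
$$

By Eq. (8), its residual is exactly

$$
r=\frac{(R_c+R')\psi\chi}{\Omega}+\frac{(R+R')\psi_1}{\Omega}-\frac{AR_a\psi\chi}{\Omega^2}+\frac{\big[i\dot M+MH_s-(H-\Omega N)M\big]\psi\chi}{\Omega^2}. \tag{12}
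$$

We now bound each contribution to Eq. (6).

*Residual.* The first term of Eq. (12) integrates to at most $[(g^2/8+q)T+\mu\ell]/\Omega$. The second is bounded by Eqs. (10) and (11), using $\int_0^T\sqrt{t/T}\,dt=2T/3$. The third has norm at most $\sqrt5\,\ell\beta_0(g/2+\beta_0/\sqrt8)/\Omega^2$. In the fourth, $M\psi\chi$ contains at most three cavity photons and one quantum, so the numerator has norm at most

$$
\frac{g\beta_1}{5}+\nu\Big(\frac{g+\kappa}{2}+2g+\frac{3\kappa}{2}+\frac{\sqrt3\beta_0}{2}+\frac{\beta_0^2}{4\Omega}+\frac{3g^2}{8\Omega}\Big)\le\frac{g\beta_1}{5}+\nu(3g+2\kappa+\beta_0).
$$

The last step uses $\Omega\ge g+2\beta_0$.

*Defects.* These occur only for $n=0,1$ and equal

$$
\sqrt\kappa\,\Big\{\frac G\Omega[L,a](\psi\chi+\psi_1)+\frac{[M,a]\psi\chi}{\Omega^2}\Big\}.
$$

The two sectors cost a factor $\sqrt2$ in Eq. (6), and $\|[M,a]\psi\chi\|\le(1+\sqrt3)\nu$. The total contribution is at most $\sqrt{\kappa T}\,[g(1+\delta/\Omega)/\Omega+4\nu/\Omega^2]$.

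*End points.* Initially, $\|\varphi(0)-\Psi(0)\|\le\ell/\Omega+\nu/\Omega^2$. Every term of $A$ changes $N$, so $A\psi\chi$ is orthogonal to $\psi_1$. At the end of the drive this gives

$$
\|\varphi(T)-\psi(T)\chi\|\le\frac{\sqrt{\ell^2+\delta_1^2+\delta_2^2}}{\Omega}+\frac{\sqrt5\,\ell\delta+\nu}{\Omega^2}.
$$

Adding all contributions yields

$$
\|\Psi(T)-\psi(T)\chi\|\le\varepsilon_1+\varepsilon_2+\varepsilon_3 . \tag{13}
$$

**(III) Evolution after the drive.** The second $\pi/2$ pulse and the later evolution preserve the distance in Eq. (13). It therefore suffices to follow $\psi(T)\chi$. Its one-photon part is now in $|g,0\rangle$ and is stationary. Since $c(T)=0$, the rest is a multiple of $|g,1\rangle\chi$ with coefficient of modulus at most one.

We measure time from $T$. The environment vectors $u$ and $w$ that multiply $|g,1\rangle$ and $|e,0\rangle$ obey

$$
i\dot u=(\Omega-i\kappa/2)u+gw,\qquad i\dot w=(B-i\gamma/2)w+gu .
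$$

Set $z=g^2/\Omega-i(\kappa-\gamma)/2$ and $y_k=\Omega^{-k}(B-z-i\partial_t)^k\chi$. We use the trial solution

$$
u=e^{-iEt}\chi,\qquad w=\frac g\Omega e^{-iEt}(\chi+y_1+y_2).
$$

Its residuals in the two equations are $-(g^2/\Omega)e^{-iEt}(y_1+y_2)$ and $-ge^{-iEt}y_3$. Equation (7) gives

$$
\|y_1+y_2\|\le v,\qquad \Omega^3\|y_3\|\le\sqrt{15}\,p^3+\sqrt{27}\,p\beta_1+\beta_2 ,
$$

and $\int_0^\infty|e^{-iEt}|\,dt=2/\kappa$. The initial mismatch is at most $(1+v)g/\Omega$. The trial amplitude $\sqrt\gamma\,w$ in the non-cavity modes has norm at most $\sqrt{\gamma/\kappa}\,(1+v)g/\Omega$. These terms sum to $\varepsilon_4$, while the trial output $\sqrt\kappa\,u$ reproduces the tail of $f$.

Up to a phase, the normalized final state thus lies within $\varepsilon$ of $|g,0\rangle|1_f\rangle\chi$. Its fidelity is $F_0\ge1-\varepsilon^2$.

Finally we restore $\gamma$ during the drive. The branch without non-cavity emission acquires the term $-i\gamma\sigma^\dagger\sigma/2$, which by Duhamel's formula changes it by at most $\gamma T/2$ in norm. Hence $\sqrt F\ge\sqrt{F_0}-\gamma T/2$, and so $F\ge F_0-\gamma T$. This proves Eq. (5). ∎

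The proof has three immediate extensions.

- **Red sideband.** All identities hold for $\Omega<0$, and the bounds then hold with $|\Omega|$.
- **Lossy cavities.** For $\kappa\ge2g$, any $T$ may be used if $f$ is renormalized and the leftover amplitude $|c(T)|$ is added to $\varepsilon$.
- **Non-Gaussian environments.** Omit $A'$, $\psi_1$, $M$, $y_1$ and $y_2$ from the trial states. The term $i\dot BY/2$ then replaces the third derivative in $R'$, and all errors remain $O(1/\Omega)$ if $\|B(t)^2\chi\|$ and $\|\dot B(t)\chi\|$ are bounded. The law $1-F\le\gamma T+O(\Omega^{-2})$ therefore holds for any environment coupled through $\sigma^\dagger\sigma$ that meets these two conditions.

The fidelity controls two-photon interference directly. Let $\rho_1$ be the one-photon block of $\rho_{\rm out}$, let $\eta=\mathrm{Tr}\rho_1$ be the single-photon efficiency, and let $I=\mathrm{Tr}\rho_1^2/\eta^2$ be the indistinguishability. Since $\mathrm{Tr}\rho_1^2\ge F^2$ and $F\le\eta\le1$,

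$$
I\ge\eta I\ge F^2 . \tag{14}
$$

Now send two independent sources with the same $f$ onto an ideal balanced beam splitter, and count coincidences at all delays with ideal detectors. The state $|1_f,1_f\rangle$ gives none, so $P_\parallel\le1-F_1F_2$ for parallel polarizations. For orthogonal polarizations, $P_\perp\ge F_1F_2/2$. The raw visibility, with multiphoton events included, therefore satisfies

$$
V_{\rm HOM}=1-\frac{P_\parallel}{P_\perp}\ge3-\frac{2}{F_1F_2}. \tag{15}
$$

The tunability of the sideband is retained. Emitters with different transition frequencies can feed identical cavities by using different splittings $\Omega_1$ and $\Omega_2$. Their target packets differ only by the frequency pulling in the tail, and their distance is at most $\sqrt2\,g^2|\Omega_1^{-1}-\Omega_2^{-1}|/\kappa$. This amount is added to $\varepsilon$ for one of the two sources.

As an example we take $\hbar g=160$ μeV and $\hbar\kappa=25$ μeV, close to values reported for a photonic crystal cavity [19]. We set $\hbar\gamma=0.1$ μeV, a lifetime of 6.6 ns, consistent with band-gap suppression of spontaneous emission [20]. Then $T\approx13.61$ ps and $\gamma T<0.0021$.

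For the phonons we use $J=\alpha\omega^3e^{-\omega^2/\xi^2}$ with $\alpha=0.03$ ps² and $\xi=2.2$ ps⁻¹ [5]. We add classical noise of the same bandwidth, corresponding to a zero-phonon linewidth $\hbar\gamma^*=100$ μeV. With $\theta$ the temperature in frequency units,

$$
P(\omega)=\Big[\frac{\alpha\omega^3}{1-e^{-\omega/\theta}}+\frac{\gamma^*}{2\pi}\Big]e^{-\omega^2/\xi^2},\qquad \lambda_j=\frac\alpha2\,\xi^{j+3}\,\Gamma\Big(\frac{j+3}{2}\Big).
$$

Here $m_0=\lambda_0(1-\xi^2t^2/2)e^{-\xi^2t^2/4}$, so we may take $\mu=0.111$. The function $\omega/(1-e^{-\omega/\theta})$ has odd part $\omega/2$ and even part at most $(\theta^2+\omega^2/4)^{1/2}$. Together with the Jensen and triangle inequalities, this gives

$$
\begin{aligned}
\int\omega^{2j}P\,d\omega&\le2\lambda_{2j}\sqrt{\theta^2+(2j+3)\xi^2/8}+\frac{\gamma^*}{2\pi}\xi^{2j+1}\Gamma(j+\tfrac12),\\
2\pi\max P&\le2\pi\alpha\big(\theta\xi^2/e+0.41\xi^3\big)+\gamma^*,\\
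2\pi\int P^2d\omega&\le\sqrt{2\pi^3}\,\xi\Big[\frac{\sqrt3}{4}\alpha\xi^2\sqrt{\theta^2+5\xi^2/8}+\frac{\gamma^*}{2\pi}\Big]^2 .
\end{aligned}
$$

The resulting constants, rounded up and expressed in the appropriate powers of ps⁻¹, are:

| Temperature | $\beta_0$ | $\beta_1$ | $\beta_2$ | $\beta_3$ | $K_1$ | $K_2$ |
|---|---|---|---|---|---|---|
| 4 K | 0.83 | 2.26 | 8.1 | 34 | 1.16 | 0.34 |
| 30 K | 1.21 | 3.20 | 11.1 | 46 | 2.30 | 1.51 |
| 77 K | 1.78 | 4.74 | 16.4 | 67 | 4.36 | 7.72 |

Inserting them into the theorem, and rounding each error up, gives:

| Temperature | $\hbar\Omega$ (meV) | $\varepsilon_1$ | $\varepsilon_2$ | $\varepsilon_3$ | $\varepsilon_4$ | Lower bound on $F$ |
|---|---|---|---|---|---|---|
| 4 K | 20 | 0.106 | 0.032 | 0.006 | 0.022 | 0.970 |
| 4 K | 30 | 0.061 | 0.014 | 0.003 | 0.010 | 0.990 |
| 30 K | 20 | 0.164 | 0.101 | 0.008 | 0.032 | 0.904 |
| 30 K | 30 | 0.094 | 0.043 | 0.004 | 0.014 | 0.973 |
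| 77 K | 30 | 0.167 | 0.157 | 0.005 | 0.021 | 0.875 |

At 4 K and 30 meV we therefore have $\eta I\ge0.98$ and a raw visibility $V_{\rm HOM}\ge0.959$, without post-selection. At 30 K and the same splitting, $\eta I\ge0.94$.

These values are reached at $2g/\xi=0.22$, well outside the decoupling regime of Ref. [8]. In that work, raising $g$ at fixed $\kappa$ left $I$ saturated near 0.95 at 4 K. For an undriven dot with our $g$ and $\gamma^*$, the weak-coupling estimate $I\approx\Gamma_P/(\Gamma_P+\gamma^*)$, with $\Gamma_P=4g^2/\kappa\le g$, gives about 0.6 [5].

The benchmark $\eta I\approx0.95$ of Ref. [5] assumes no line broadening, a different cavity and $\hbar\gamma=1$ μeV. With that $\gamma$, our bound at 4 K and 30 meV becomes $\eta I\ge0.94$. We thus claim no numerical advantage for a cold, noise-free dot. The gain is that such performance survives strong broadening, and that the environmental error tends to zero at every temperature.

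The theorem concerns the model of Eq. (1), and a realization would be demanding. Splittings of 20–30 meV approach the energies of higher QD shells and optical phonons, which our example omits. It also omits laser heating, direct driving of the cavity and collection losses. The $\pi/2$ pulses are instantaneous, as is the state preparation in Refs. [5,8]. An error $\Delta\Omega_R(t)$ in the drive adds at most $\frac12\int|\Delta\Omega_R|\,dt$ to $\varepsilon$, which amounts to about 0.03 for a relative error of $10^{-4}$ at 30 meV. Strictly white dephasing noise has infinite variance and is not covered. Our constants are not optimized, and the smallest splitting that suffices for a real QD remains to be determined.

In conclusion, a pulsed Mollow sideband coupled to a cavity emits single photons on demand into a wave packet that does not depend on the environment. We have bounded the error of this process explicitly and to all orders in the phonon coupling. At fixed cavity parameters and any temperature, the bound approaches the purely radiative term $\gamma T$ as $\Omega^{-2}$, so that phonons impose no trade-off between efficiency and indistinguishability in this model.
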